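# Uniform and nonstandard weak König's lemma by a least counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that, over the nonstandard base theory $\mathrm{RCA}_0^\Omega$, the nonstandard and uniform versions of weak König's lemma are equivalent to each other, to $\Pi^0_1$-transfer, and to Kleene's quantifier $\exists^2$. We give a short proof from the axioms. The key point is that the least counterexample $N$ to a standard decidable property may be nonstandard, but the sequence $1^N0^\infty$ is always standard. The proof also shows that Sanders's four-way equivalence needs neither idealisation, nor parameter-free transfer, nor quantifier-free choice.

## 1. The theorem

### Setting

Let $\text{E-PRA}^\omega$ be Kohlenbach's finite-type arithmetic [K2], with primitive recursion on numbers, quantifier-free induction and extensionality. Let $\mathsf B$ be its extension by a predicate "standard" (st) with the basic axioms of [BS, Definition 2.1]:

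- closed terms are standard;
- standardness is preserved by application and by extensional equality;
- every number below a standard number is standard.

Thus anything defined by a term from standard parameters is standard. Bounded quantification and bounded search are given by terms, so the least number principle holds for bounded internal formulas. Here *internal* means not mentioning st. No external induction is assumed.

The base theory $\mathrm{RCA}_0^\Omega$ of [S1] contains $\mathsf B$, idealisation, and the following three schemes.

- $\mathrm{HAC}_{\rm int}$: if $\theta$ is internal and $\forall^{\rm st}x\,\exists^{\rm st}y\,\theta(x,y)$, then some standard $Y$, whose values are finite lists, satisfies $\forall^{\rm st}x\,\exists y\in Y(x)\,\theta(x,y)$.
- $\text{QF-AC}^{1,0}$: if $\theta$ is internal and quantifier-free and $\forall f\,\exists n\,\theta(f,n)$, then $\exists Y\,\forall f\,\theta(f,Y(f))$.
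- $\text{PF-TP}_\forall$ (parameter-free transfer): $\exists x\,\theta(x)\to\exists^{\rm st}x\,\theta(x)$, for internal $\theta$ with no other free variables.

The formula $A^{\rm st}$ is $A$ with its unbounded quantifiers restricted to standard objects. For $f,g:\mathbb N\to\mathbb N$, write $f\approx g$ if they agree at all standard numbers, and likewise at higher types. A functional is *standard extensional* if it preserves $\approx$ on standard inputs.

Trees are binary and are identified with their characteristic functions. A tree $T$ is *st-infinite* if $\forall^{\rm st}n\,\exists^{\rm st}\beta\,(\bar\beta n\in T)$. A *path* is a sequence $\alpha$ with $\bar\alpha n\in T$ for all $n$, standard or not.

The principles are these.

- $(\exists^2)$: there is $\varphi$ such that, for all $f$, $\varphi(f)=0$ iff $f$ has a zero.
- TRANS ($\Pi^0_1$-transfer): $\forall^{\rm st}f\,[\forall^{\rm st}n\,f(n)=0\to\forall n\,f(n)=0]$. Equivalently, a standard function with a zero has a standard zero.
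- UWKL: there is $\Phi$ such that $\Phi(T)$ is a path of $T$ for every infinite tree $T$.
- $\mathrm{WKL}^*$: every standard st-infinite tree has a standard path.
- $\text{E-UWKL}^{\rm st}$: some standard, standard extensional $\Phi$ satisfies $\overline{\Phi(T)}n\in T$ for all standard st-infinite trees $T$ and all standard $n$.
- (M): there is a standard $\mu$ such that $f(\mu(f))=0$ for every $f$ that has a zero, whether or not $f$ is standard.

By taking characteristic functions, TRANS applies to any bounded internal property of $n$ with standard parameters of any type.

**Theorem 1.**

(a) $\mathsf B+\mathrm{HAC}_{\rm int}$ *proves*
$$(\exists^2)^{\rm st}\leftrightarrow \mathrm{TRANS}\leftrightarrow \mathrm{WKL}^*\leftrightarrow \text{E-UWKL}^{\rm st}\leftrightarrow(\mathrm M).$$

(b) $\mathrm{RCA}_0^\Omega$ *proves that these are also equivalent to* UWKL *and to* $(\exists^2)$.

Part (a) contains the main theorem of [S1], Theorem 3.1, over a weaker base theory. Part (b) gives its Theorem 2.3 and Corollary 3.2.

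Theorem 3.1 is the template for Sanders's "Explicit Mathematics theme", the observation that nonstandard and uniform existence often coincide. Section 3 below reproves the other three instances in [S1, §3]. The separate examples in [S1, §§4–7] are not treated here.

### Previous proofs

Sanders [S1] proves $\mathrm{WKL}^*\to\text{E-UWKL}^{\rm st}$ by searching the tree up to a nonstandard height. He shows that the result does not depend on that height, applies a standard-part principle called $\Omega$-CA, and then verifies standard extensionality. For $\text{E-UWKL}^{\rm st}\to(\exists^2)^{\rm st}$ he relativises a theorem of Kohlenbach [K1]. For the return from comprehension to transfer he cites van den Berg and Sanders [BS], who work with parameter-free transfer and quantifier-free choice.

The shortest later arguments I know are also due to Sanders. In [S3] he obtains a search operator for standard inputs directly from TRANS and $\mathrm{HAC}_{\rm int}$. In [S2, §2.1] he shows that TRANS is equivalent to a variant $\mathrm{UWKL}^+$, in which $\Phi(T)$ must stay in $T$ at nonstandard heights. His short derivation of TRANS uses exactly that requirement. It therefore does not apply to $\text{E-UWKL}^{\rm st}$ or $(\exists^2)^{\rm st}$, which speak only of standard objects.

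### What is new

1. Step 1 below derives TRANS from $(\exists^2)^{\rm st}$ in $\mathsf B$ alone, by a least counterexample. This replaces the appeal to [BS].
2. Step 4 derives TRANS from $\mathrm{WKL}^*$ using one tree. This removes the nonstandard approximations, their invariance proofs, and $\Omega$-CA.
3. Consequently, three of the four schemes that $\mathrm{RCA}_0^\Omega$ adds to $\mathsf B$ are unnecessary for [S1, Theorem 3.1].

I have not seen these in the literature. The remaining ingredients are known, and I prove them in full. Step 2 starts as in [S3], and Step 3 is the usual leftmost path. Step 5 follows Kohlenbach's use [K1] of Grilliot's trick [G], and Step 6 is in [BS, Theorem 4.1]. Coding a least counterexample by a monotone binary sequence is the device behind Escardó's search operator on $\mathbb N\cup\{\infty\}$ [E]. Here it is used to prove standardness.

## 2. Proof of Theorem 1

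Let $e_n=1^n0^\infty$. For $f:\mathbb N\to\mathbb N$, put $f^\circ(k)=0$ if $f$ has a zero $\le k$, and $f^\circ(k)=1$ otherwise. If $n$ is the least zero of $f$, then $f^\circ=e_n$. Since $f\mapsto f^\circ$ is a closed term, we obtain:

> $(*)$ If $n$ is the least zero of a standard function, then $e_n$ is standard.

**Step 1. $(\exists^2)^{\rm st}\to\mathrm{TRANS}$.**

Let $\varphi$ be standard and such that, for standard $f$, $\varphi(f)=0$ iff $f$ has a standard zero. In particular,
$$\text{if $e_n$ is standard, then }\quad \varphi(e_n)=0\iff n\text{ is standard}.\tag{1}$$

We claim that $\varphi(e_n)=0$ for all $n$. This holds for $n=0$. If the claim fails, let $N$ be least with $\varphi(e_{N+1})\ne0$, so that $\varphi(e_N)=0$. Then $N$ is the least zero of the standard function $k\mapsto 1-\min(1,\varphi(e_{k+1}))$. So $e_N$ is standard by $(*)$, and $N$ is standard by (1). But then $N+1$ and $e_{N+1}$ are standard, and (1) gives $\varphi(e_{N+1})=0$, a contradiction.

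Now let a standard $f$ have least zero $n$. Then $e_n$ is standard by $(*)$, so $n$ is standard by the claim and (1).

**Step 2. $\mathrm{TRANS}\to(\mathrm M)$.**

By TRANS, for each standard $f$ there is a standard $m$ such that, if $f$ has a zero, it has one $\le m$. Apply $\mathrm{HAC}_{\rm int}$ and take the maximum of each list. This gives a standard $b$ such that $b(f)$ is such a bound for every standard $f$.

Hence $b(e_n)\ge n$ for all standard $n$, and so for all $n$ by TRANS. If an arbitrary $f$ has least zero $n$, extensionality gives $b(f^\circ)=b(e_n)\ge n$. So let $\mu(f)$ be the least zero of $f$ that is $\le b(f^\circ)$, or $0$ if there is none.

**Step 3. (M) implies UWKL, $\mathrm{WKL}^*$ and $\text{E-UWKL}^{\rm st}$.**

TRANS holds, because $\mu(f)$ is standard for standard $f$. Also, $\exists n\,f(n)=0$ is equivalent to $f(\mu(f))=0$, so every arithmetical formula is decided by a term in $\mu$ and its parameters.

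Given $T$, call a string $\sigma$ *good* if for every $n$ there is a binary $\tau$ of length $n$ with $\sigma\tau\in T$. In a tree, a good string has a good child: if the two children fail at $n_0$ and $n_1$, the parent fails at $\max(n_0,n_1)+1$.

Start with the empty string. Repeatedly append $0$ if the result is good, and $1$ otherwise. This recursion defines $\Phi(T)$ by a term in $\mu$ and $T$, so $\Phi$ is standard. If $T$ is an infinite tree, quantifier-free induction shows that every initial segment of $\Phi(T)$ is good, and hence lies in $T$. This proves UWKL.

By TRANS, a standard st-infinite tree is an infinite tree, even if being a tree is only assumed relative to st. So $\Phi(T)$ is a standard path of it, which proves $\mathrm{WKL}^*$. Finally, if $S\approx T$ are standard, then $S=T$ by TRANS, so $\Phi(S)=\Phi(T)$. This proves $\text{E-UWKL}^{\rm st}$.

**Step 4. $\mathrm{WKL}^*\to\mathrm{TRANS}$.**

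Let the standard function $f$ vanish at all standard numbers. The standard tree
$$\{\sigma: f(j)=0\text{ for all }j<|\sigma|\}$$
contains $0^n$ for every standard $n$. It therefore has a path, so $f$ vanishes everywhere.

**Step 5. $\mathrm{UWKL}\to(\exists^2)$ and $\text{E-UWKL}^{\rm st}\to(\exists^2)^{\rm st}$.**

Let $\Phi$ witness UWKL, let $T$ be the full binary tree, and let $i=\Phi(T)(0)$. Put
$$T_f=\{\sigma:\sigma\text{ does not begin with }i,\text{ or }f\text{ has no zero below }|\sigma|\}.$$
This tree has the constant path $1-i$. If $f(n)=0$, no string of length $n+1$ in $T_f$ begins with $i$, so $\Phi(T_f)(0)\ne i$. If $f$ has no zero, then $T_f=T$, so $\Phi(T_f)(0)=i$. Thus the test $\Phi(T_f)(0)\neq i$ decides whether $f$ has a zero.

Now let $\Phi$ witness $\text{E-UWKL}^{\rm st}$, and let $f$ be standard. A standard zero of $f$ gives $\Phi(T_f)(0)\ne i$ as before. If $f$ has no standard zero, then $T_f\approx T$, and standard extensionality gives $\Phi(T_f)(0)=i$. So the same test, which is now standard, witnesses $(\exists^2)^{\rm st}$.

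Steps 1–5 prove (a), using $\mathrm{HAC}_{\rm int}$ once. They also give $(\mathrm M)\to\mathrm{UWKL}\to(\exists^2)$. For (b), one implication remains.

**Step 6. $(\exists^2)\to(\mathrm M)$.**

If $\varphi$ witnesses $(\exists^2)$, then $\forall f\,\exists n\,[\varphi(f)=0\to f(n)=0]$. By $\text{QF-AC}^{1,0}$,
$$\exists\mu\,\forall f\,[\exists n\,f(n)=0\to f(\mu(f))=0].$$
This is an internal sentence, so $\text{PF-TP}_\forall$ supplies a standard $\mu$. ∎

## 3. Separation, intermediate values and maxima

This section is not needed for Theorem 1. It shows that the same method gives the other three instances in [S1, §3].

For $f:\mathbb N^2\to\mathbb N$, let $A_f$ denote the class $\{n:\exists k\,f(k,n)=0\}$.

- USEP: there is $F$ such that, whenever $A_f\cap A_g=\emptyset$, we have $F(f,g,n)=1$ on $A_f$ and $F(f,g,n)=0$ on $A_g$.
- $\mathrm{SEP}^*$: for standard $f,g$ with $(A_f\cap A_g=\emptyset)^{\rm st}$, some standard set $Z$ contains $A_g$ and is disjoint from $A_f$.

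Reals are fast Cauchy sequences of uniquely coded rationals, so $|x-x(k)|\le2^{-k}$. As in [K2], every sequence is read as a real, and real functions have type $1\to1$. Let $C$ be the class of real functions that are $\varepsilon$-$\delta$ continuous on $[0,1]$. Let $\overline C$ consist of those $h\in C$ with $h(0)\ge0\ge h(1)$. Zeros and maximum points are taken in $[0,1]$.

- UIVT: some functional returns a zero of each $h\in\overline C$.
- $\mathrm{IVT}^*$: every standard $h$ with $(h\in\overline C)^{\rm st}$ has a standard exact zero.
- UMAX: some functional returns a maximum point of each $h\in C$.
- $\mathrm{MAX}^*$: every standard $h\in C$ has a standard maximum point.

As before, the prefix E adds standard extensionality.

**Theorem 2** ([S1, Theorems 3.8, 3.10, 3.13 and Corollaries 3.9, 3.11]). *Over $\mathrm{RCA}_0^\Omega$, each of*
$$\mathrm{SEP}^*,\quad \text{E-USEP}^{\rm st},\quad \mathrm{IVT}^*,\quad \text{E-UIVT}^{\rm st},\quad \mathrm{USEP},\quad \mathrm{UIVT},\quad \mathrm{UMAX},\quad \mathrm{MAX}^*$$
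*is equivalent to* (M). *Moreover, $\mathsf B+\mathrm{HAC}_{\rm int}$ suffices for the first four.*

The equivalences with $(\exists^2)$ go back to [SY] for USEP and to [K2] for UIVT and UMAX.

*Proof.* First assume (M), and hence TRANS.

**Separation.** Use $\mu$ to let $F(f,g,\cdot)$ be the characteristic function of $A_f$, and put $Z=A_g$. TRANS turns relativised disjointness into disjointness and gives standard extensionality. This proves all three separation principles.

**Bisection.** Run the recursion of Step 3 on dyadic intervals, taking the left half when it is good and the right half otherwise. Let $\Phi(h)$ be the common point of the chosen intervals. We use two arithmetical notions of goodness, so $\Phi$ is standard in both cases.

For maxima, call $I$ good if for every rational $q\in[0,1]$ there is a rational $p\in I$ with $h(p)\ge h(q)$. Then $[0,1]$ is good. If $q_0,q_1$ show that the two halves of $I$ are not good, the one with the larger $h$-value shows that $I$ is not good. So every chosen interval is good. For $h\in C$, continuity gives $h(\Phi(h))\ge h(q)$ for all rational $q\in[0,1]$, and then for all real $q\in[0,1]$. This proves UMAX and $\mathrm{MAX}^*$.

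For zeros, call $[a,b]$ good if $h(a)\ge0\ge h(b)$. A good interval has a good half, so continuity gives UIVT.

Now let $h$ be standard with $(h\in\overline C)^{\rm st}$. By TRANS, comparisons of standard reals agree with their relativisations. So $[0,1]$ is good, and hence so is every chosen interval. Relativised continuity at the standard point $\Phi(h)$ gives $|h(\Phi(h))|\le2^{-k}$ for all standard $k$. Thus $h(\Phi(h))=0$ by TRANS.

If $h\approx h'$ are standard, TRANS shows that they return identical sequences on all rationals. As $\Phi$ uses only these values, $\Phi(h)=\Phi(h')$. This proves $\mathrm{IVT}^*$ and $\text{E-UIVT}^{\rm st}$.

For the converses, by Theorem 1 it suffices to derive TRANS or $(\exists^2)^{\rm st}$ from each of the first four principles, and $(\exists^2)$ from each of the others.

**Reversing separation.** Given $f$, put $f'(k,n)=\min(f(k),1)$. If a standard $f$ has no standard zero, apply $\mathrm{SEP}^*$ to the pair $(f',f')$. This gives $A_{f'}=\emptyset$, so $f$ has no zero, and TRANS follows.

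Next let $F$ witness USEP, and let $\mathbf 1$ be the constant function. If $F(\mathbf1,\mathbf1,0)\ne1$, use the test $F(f',\mathbf1,0)=1$. Otherwise use the test $F(\mathbf1,f',0)=0$. The test succeeds if $f$ has a zero. It fails if $f$ has none, since then $f'=\mathbf 1$. This gives $(\exists^2)$. As in Step 5, the same test gives $(\exists^2)^{\rm st}$ from $\text{E-USEP}^{\rm st}$.

**Reversing $\mathrm{IVT}^*$.** Define a real $r_f$ by $r_f(k)=2^{-n-1}$ if $f$ has least zero $n\le k$, and $r_f(k)=0$ otherwise. If a standard $f$ has no standard zero, the constant function $r_f$ belongs to $\overline C$ relative to st. By $\mathrm{IVT}^*$ we get $r_f=0$, so $f$ has no zero.

**The remaining reversals.** Let $\Psi(h)$ be a finite list of candidate solutions for $h$. For UIVT, UMAX and $\text{E-UIVT}^{\rm st}$, take the one-element list supplied by the functional. For $\mathrm{MAX}^*$, use $\mathrm{HAC}_{\rm int}$ to obtain a standard $\Psi$ whose list contains a maximum point for each standard $h\in C$.

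Let $o$ be the function that always returns the zero sequence, and let $L$ be the length of $\Psi(o)$. Take the least $k$ with $2^{2-k}<1/(L+1)$. Any rational is within $2^{1-k}$ of at most one of the $L+2$ points $j/(L+1)\in[0,1]$. So one of these points, $c$, satisfies
$$|x(k)-c|>2^{1-k}\quad\text{for all }x\in\Psi(o).$$
If $\Psi$ is standard, so are $k$ and $c$.

Put $h_f(x)=r_f\cdot(c-x)$ for zeros, and $h_f(x)=-r_f\cdot|c-x|$ for maxima. Products are computed by multiplying sufficiently precise rational approximations, so a product with the zero sequence is the zero sequence. These functions are 1-Lipschitz and are admissible inputs, also relative to st when $f$ and $c$ are standard. Consider the test
$$\exists x\in\Psi(h_f)\quad |x(k)-c|\le2^{1-k}.\tag{2}$$

If $f$ has no zero, then $h_f=o$ and (2) fails. If $f$ has a zero, then $c$ is the only solution for $h_f$, so (2) holds whenever $\Psi(h_f)$ contains a solution. Thus UIVT and UMAX each give $(\exists^2)$.

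For $\text{E-UIVT}^{\rm st}$, let $f$ be standard. If $f$ has no standard zero, then $h_f\approx o$, and (2) fails by standard extensionality. If $f$ has a standard zero, then $r_f$ equals a standard positive rational. The returned point is therefore infinitely close to $c$, and (2) holds. This gives $(\exists^2)^{\rm st}$.

For $\mathrm{MAX}^*$, test (2) holds for $f=e_n$ whenever $e_n$ is standard. If it failed for some $e_n$, the least such $n$ would be the least zero of a standard function. That $e_n$ would be standard by $(*)$, a contradiction. So (2) holds for every $e_n$, and applying it to $f^\circ$ decides whether an arbitrary $f$ has a zero. This gives $(\exists^2)$. ∎
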